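# One variance bound gives the sample complexity of Rényi and min-entropy estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adibi and Krysta proved that estimating the Rényi entropy of integer order $2\le\alpha\le c_0\log k$ on $k$ symbols takes $\Theta_{c_0}(\alpha k^{1-1/\alpha})$ samples, and that min-entropy takes $\Theta(k\log k)$. We give a short, elementary proof of these results at full strength. One bound on the variance of the collision statistic is used twice. It bounds the error of the collision estimator. It also gives the lower bound for every order $1<\alpha\le\infty$, because the same statistic, rescaled, is the likelihood ratio of a planted collision.

## 1. Introduction

Logarithms are natural. For a distribution $p$ on $[k]$ and $1<\alpha\le\infty$, the Rényi entropy is
$$H_\alpha(p)=-\frac{\alpha}{\alpha-1}\log\|p\|_\alpha .$$
At $\alpha=\infty$ (min-entropy) we read $\alpha/(\alpha-1)=1$ and $1/\alpha=0$. Let $S_\alpha(k,\varepsilon,\delta)$ be the least number of i.i.d. samples from which some estimator, for every $p$, finds $H_\alpha(p)$ to within $\varepsilon$ with probability at least $1-\delta$. Throughout,
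$$K=k^{1-1/\alpha}.$$

### Known results

Acharya, Orlitsky, Suresh and Tyagi [3] proved that $\Theta_\alpha(K)$ samples are necessary and sufficient for a fixed integer order and fixed accuracy. Obremski and Skórski [4] and Skórski [5] refined these bounds. Adibi and Krysta determined the dependence on the order.

**Theorem AK** ([1, Theorems 2.1 and 2.2], with the ranges of Theorems 5.1, 7.1 and 8.1 there). Let $0<\varepsilon<1$ and $0<\delta<1/2$.

1. For integers $\alpha\ge2$, $S_\alpha(k,\varepsilon,\delta)=O(\varepsilon^{-2}\alpha K\log(1/\delta))$.
2. For real $1.001\le\alpha\le c_0\log k$ and large $k$, $S_\alpha(k,\varepsilon,1/3)=\Omega_{c_0}(\alpha K)$.
3. For $\varepsilon\le\varepsilon_0$ and large $k$, $S_\infty(k,\varepsilon,\delta)=O(\varepsilon^{-2}k\log(k/\delta))$ and $S_\infty(k,\varepsilon,1/3)=\Omega(k\log k)$.

They deduce the rate $\Theta_\varepsilon(k\log k)$ for $\alpha\ge1+2\varepsilon^{-1}\log k$ and small fixed $\varepsilon$.

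Several papers have followed. Wang [7] gave a short proof of item 3 and made its lower bound tight in $\varepsilon$ and $\delta$. Wang [8] and Adibi and Krysta [2] settled noninteger orders, and [2] also reproves the fixed-accuracy rates for integer orders and min-entropy. Skórski [6] obtained tight high-probability bounds for integer orders by analysing the collision estimator without taking medians.

### What we prove

**Theorem 1.** Let $k\ge2$, $0<\varepsilon\le1$ and $0<\delta<1$.

**(a)** For $k\ge8$ and every $1<\alpha\le\infty$,
$$S_\alpha(k,\varepsilon,1/3)\ge \frac{K\min(\alpha,\log k)}{2160}.$$

**(b)** For every integer $\alpha\ge2$,
$$S_\alpha(k,\varepsilon,\delta)\le\Big\lceil 8\log\frac1\delta\Big\rceil\,\Big\lceil1600\,K\Big(\frac1{\varepsilon^2}+\frac\alpha\varepsilon\Big)\Big\rceil .$$

**(c)** For every $2\le\alpha\le\infty$,
$$S_\alpha(k,\varepsilon,\delta)\le\Big\lceil\frac{108\,k}{\varepsilon^2}\log\frac{2k}\delta\Big\rceil .$$

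This contains Theorem AK. Item 1 follows from (b). Item 2 follows from (a), since $\min(\alpha,\log k)\ge\alpha/\max(1,c_0)$ in its range. Item 3 is the case $\alpha=\infty$ of (a) and (c). The high-order rate also follows from (a) and (c), since $K\ge k/e$ when $\alpha\ge\log k$.

### What is new

The contribution is the proof of (a) and (b). We claim no priority for the rates.

*Lower bound.* The proof in [1, §8] Poissonizes, passes to an idealized experiment, truncates all occupancies, and bounds a second moment in three ranges. It then returns to the true experiment by Hellinger tensorization and de-Poissonizes. Min-entropy has a separate proof. The argument outlined in [2, §4] also uses Poisson likelihoods.

We condition on the number of planted samples. The likelihood ratio is then a multiple of the collision statistic, whose variance the upper bound needs anyway. This removes all the steps just listed and treats every order at once.

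*Upper bound.* The proofs in [1, §5] and [2, §4] split the alphabet into light and heavy symbols. They use a variance bound for the light ones and concentration of counts for the heavy ones. The proof in [1] also distinguishes two regimes of $(\alpha-1)\varepsilon$.

We bound the expected error of the $\alpha$-th root of the collision statistic directly (Lemma 3). There is no partition of the alphabet and there are no regimes.

These comparisons are with [1] and the outline in [2]. The short proofs in [7] cover min-entropy only. Paper [6] addresses a finer question. We have seen only the opening of it and do not compare proofs with it.

*Borrowed ideas.* Lemma 2 is Hoeffding's overlap expansion [9], used for this statistic in [5] and, in nearly this form, in [1]. Hiding a heavy symbol at a random location is the idea of [1]. That a planted model has a normalized count as its likelihood ratio is familiar from the planted clique problem. Part (c) is a routine union bound, and similar arguments appear in [2] and [7].

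### Elementary facts

Let $u$ be the uniform distribution on $[k]$. By Hölder's inequality,
$$\|p\|_\alpha\ge\|u\|_\alpha=1/K. \tag{1}$$
For $\alpha\ge2$ we have $\alpha/(\alpha-1)\le2$, and $\log$ is $\frac32$-Lipschitz on $[\frac23,\infty)$. So for $\varepsilon\le1$,
$$\Big|\frac{A}{\|p\|_\alpha}-1\Big|\le\frac\varepsilon3
\quad\Longrightarrow\quad
\Big|-\frac\alpha{\alpha-1}\log A-H_\alpha(p)\Big|\le\varepsilon. \tag{2}$$

We also use two textbook tail bounds for $N\sim\mathrm{Bin}(n,q)$ and $s>0$ [10, Chapter 2]:

- Hoeffding: $\Pr(N/n\ge q+s)\le e^{-2ns^2}$.
- Bernstein: $\Pr(|N/n-q|>s)\le2\exp\big(-ns^2/(2q+2s/3)\big)$.

## 2. The variance bound

Let $X_1,\dots,X_n$ be i.i.d. from $p$. For nonempty $S\subseteq[n]$, let $I_S$ be the indicator that the $X_i$ with $i\in S$ are all equal. For an integer $1\le r\le n$, the collision statistic is
$$Z_r=\binom nr^{-1}\sum_{|S|=r}I_S .$$
Its mean is $\sum_xp_x^r=\|p\|_r^r$.

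**Lemma 2.** With $b=\|p\|_\infty$,
$$\operatorname{Var}Z_r\le\|p\|_r^r\,\Big[\Big(b+\frac rn\Big)^r-b^r\Big].$$

*Proof.* The variance is the average of $\operatorname{Cov}(I_S,I_T)$ over independent uniform $r$-sets $S$ and $T$. Disjoint sets contribute zero. If $|S\cap T|=j\ge1$, then $I_SI_T=I_{S\cup T}$, so
$$\operatorname{Cov}(I_S,I_T)\le\sum_xp_x^{2r-j}\le\|p\|_r^r\,b^{r-j}.$$
A fixed $j$-set lies in $T$ with probability $\prod_{i=0}^{j-1}\frac{r-i}{n-i}\le(r/n)^j$. A union bound over the $j$-subsets of $S$ gives $\Pr(|S\cap T|=j)\le\binom rj(r/n)^j$. Now sum over $j\ge1$ using the binomial theorem. ∎

## 3. The lower bound: proof of Theorem 1(a)

Suppose an estimator with $n$ samples has error at most $1$ with probability at least $2/3$, for every $p$.

The entropies of $u$ and of a point mass differ by $\log k>2$, so $n\ge1$. This settles the case $K<8$, because then either $\alpha\le2$ or $k\le K^2<64$, and hence $K\min(\alpha,\log k)\le40$. Assume from now on that $K\ge8$.

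**The hard distributions.** Put $t=8/K$. For $x\in[k]$ let $q_x=(1-t)u+t\,e_x$, where $e_x$ is the point mass at $x$. Since $\|q_x\|_\alpha\ge t=8\|u\|_\alpha$,
$$H_\alpha(q_x)\le H_\alpha(u)-\log8<\log k-2 .$$
Let $\phi:[k]^n\to[0,1]$ be the probability, given the sample, that the estimator outputs less than $\log k-1$. Its mean is at most $1/3$ under $u$ and at least $2/3$ under each $q_x$.

**Planting a collision.** For $0\le r\le n$, take a uniform string in $[k]^n$ and overwrite a uniform $r$-set $S$ of positions with a single uniform symbol. Call the resulting law $\mu_r$, and write $\mu_r(\phi)$ for the mean of $\phi$ under it. Thus $\mu_0$ is uniform.

Let $r\ge1$. Given $S$, the string is uniform among those that are constant on $S$, so its density with respect to $\mu_0$ is $k^{r-1}I_S$. Averaging over $S$ gives
$$\frac{d\mu_r}{d\mu_0}=k^{r-1}Z_r .$$
By Cauchy–Schwarz, the bound $\operatorname{Var}\phi\le1/4$, and Lemma 2 with $p=u$,
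$$\mu_r(\phi)-\mu_0(\phi)=\operatorname{Cov}_{\mu_0}\big(\phi,\,k^{r-1}Z_r\big)\le\frac12\sqrt{\frac{(1+kr/n)^r-1}{k}}. \tag{3}$$
The resulting bound also holds for $r=0$, where both sides vanish.

**Conclusion.** A sample from $q_x$ is a uniform string in which each position is overwritten by $x$ independently with probability $t$. For uniform $x$, its law is therefore the mixture of the laws $\mu_R$ with $R\sim\mathrm{Bin}(n,t)$. Markov's inequality gives $\Pr(R>6nt)\le1/6$. Applying (3) when $R\le6nt$, we obtain
$$\frac13\le\mathbb E\big[\mu_R(\phi)-\mu_0(\phi)\big]\le\frac16+\frac12\sqrt{\frac{(1+6kt)^{6nt}-1}{k}} .$$
Hence $(1+6kt)^{6nt}\ge1+k/9\ge k^{1/9}$, the last step by Bernoulli's inequality. Also $1+6kt\le49k^{1/\alpha}\le e^4k^{1/\alpha}$. Taking logarithms and dividing by $\log k$ gives
$$\frac19\le\frac{48n}{K}\Big(\frac4{\log k}+\frac1\alpha\Big)\le\frac{240\,n}{K\min(\alpha,\log k)} .$$
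This is (a). ∎

## 4. The upper bounds

**Lemma 3.** For every distribution $p$ and all integers $2\le r\le n$,
$$\mathbb E\,\big|Z_r^{1/r}-\|p\|_r\big|\le3\sqrt{\frac{\|p\|_\infty}{n}}+\frac{4r}{n}.$$

*Proof.* Write $A=Z_r^{1/r}$, $a=\|p\|_r$, $b=\|p\|_\infty$ and $c=b+r/n$. Let $\ell_+$ and $\ell_-$ be the lengths of the parts of the interval between $A$ and $a$ that lie above and below $c$. Then $|A-a|=\ell_++\ell_-$.

*Above $c$.* The increasing function $y\mapsto y^{r/2}$ has slope at least $\frac r2c^{r/2-1}$ on $[c,\infty)$. Therefore
$$\frac r2\,c^{r/2-1}\,\ell_+\le\big|A^{r/2}-a^{r/2}\big|=\frac{|Z_r-a^r|}{A^{r/2}+a^{r/2}}\le\frac{|Z_r-a^r|}{a^{r/2}} .$$
By Cauchy–Schwarz and Lemma 2, the right side has mean at most
$$\sqrt{c^r-b^r}\le\sqrt{r(c-b)c^{r-1}}=r\,c^{r/2-1}\sqrt{c/n}.$$
So $\mathbb E\ell_+\le2\sqrt{c/n}\le2\sqrt{b/n}+2r/n$.

*Below $c$.* Let $N\sim\mathrm{Bin}(n,b)$ count the occurrences of one fixed most likely symbol. If $N\ge r$, its collisions alone give
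$$Z_r\ge\binom Nr\Big/\binom nr\ge\Big(\frac{N-r}{n}\Big)^r .$$
So $A\ge(N-r)/n$, and this is trivially true when $N<r$. Since $a\ge b$, both $A$ and $a$ are at least $b-r/n-|N/n-b|$. Hence $\ell_-\le2r/n+|N/n-b|$. As $\operatorname{Var}(N/n)\le b/n$, we get $\mathbb E\ell_-\le2r/n+\sqrt{b/n}$.

Adding the two bounds proves the lemma. ∎

**Proof of Theorem 1(b).** Take $n=\lceil1600K(\varepsilon^{-2}+\alpha\varepsilon^{-1})\rceil$, which is at least $\alpha$. Let $A=Z_\alpha^{1/\alpha}$, and output $-\frac\alpha{\alpha-1}\log A$, or $0$ if $A=0$. By Lemma 3, the inequality $\|p\|_\infty\le\|p\|_\alpha$, and (1),
$$\mathbb E\,\Big|\frac A{\|p\|_\alpha}-1\Big|\le3\sqrt{\frac Kn}+\frac{4\alpha K}n\le\frac{3\varepsilon}{40}+\frac\varepsilon{400}<\frac\varepsilon{12}.$$
By Markov's inequality and (2), the error exceeds $\varepsilon$ with probability at most $1/4$.

Now take a median of $m=\lceil8\log(1/\delta)\rceil$ independent runs. It can fail only if at least half the runs fail. By Hoeffding's bound, this has probability at most $e^{-m/8}\le\delta$. ∎

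**Proof of Theorem 1(c).** Let $\hat p$ be the empirical distribution of $n\ge108k\varepsilon^{-2}\log(2k/\delta)$ samples. Put $s_x=\frac\varepsilon6(p_x+\frac1k)$. Since $2p_x+2s_x/3\le3(p_x+\frac1k)$, Bernstein's bound gives
$$\Pr\big(|\hat p_x-p_x|>s_x\big)\le2\exp\Big(-\frac{n\varepsilon^2}{108}\Big(p_x+\frac1k\Big)\Big)\le\frac\delta k .$$
So with probability at least $1-\delta$ we have $|\hat p_x-p_x|\le s_x$ for all $x$. On that event, the triangle inequality and (1) give
$$\big|\|\hat p\|_\alpha-\|p\|_\alpha\big|\le\|\hat p-p\|_\alpha\le\frac\varepsilon6\big(\|p\|_\alpha+\|u\|_\alpha\big)\le\frac\varepsilon3\|p\|_\alpha .$$
By (2), $H_\alpha(\hat p)$ is within $\varepsilon$ of $H_\alpha(p)$. ∎
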